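\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On the shrinking target property of rotations along sparse sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(a_n)$ be a regularly spaced sequence, such as the values of a polynomial of any degree or the primes. We show that, outside a set of $\theta$ of Hausdorff dimension at most $1/2$,
$$\liminf_{n\to\infty} n\varphi(n)\|a_n\theta-s\|=0 \text{ for almost every } s$$
whenever $\varphi$ is increasing and $\sum_n 1/(n\varphi(n))$ diverges. The bound $1/2$ is attained. The exceptional set is also null for every Ahlfors regular measure of positive dimension. The proof rests on a quantitative non-divergence estimate in which lattices are replaced by arbitrary separated sets.
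\end{abstract}

\maketitle

\section{Introduction}

Write $\|\cdot\|$ for the distance to $\mathbb Z$. For irrational $\theta$ and $s\notin\mathbb Z\theta+\mathbb Z$, Minkowski's theorem provides infinitely many integers $n$ with $\|n\theta-s\|<1/(4|n|)$. More is true for almost every $s$. Consider the inequality
\begin{equation}\label{io}
\|a_n\theta-s\|<\psi(n)\quad\text{for infinitely many } n,
\end{equation}
at first with $a_n=n$. By Kurzweil \cite{Ku}, the numbers of bounded type are exactly the $\theta$ for which \eqref{io} holds for almost every $s$ whenever $\psi$ is non-increasing and $\sum\psi(n)=\infty$.

Many more $\theta$ appear if $n\psi(n)$ is also monotone. Call a positive non-decreasing $\varphi$ \emph{admissible} if $\sum 1/(n\varphi(n))=\infty$, and consider the property
\begin{equation}\label{liminf}
\liminf_{n\to\infty} n\varphi(n)\|a_n\theta-s\|=0\quad\text{for almost every } s.
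\end{equation}
For $a_n=n$, Kim proved \eqref{liminf} with $\varphi=1$ for every irrational $\theta$ \cite{K1}, and found a criterion for general $\varphi$ \cite{K2}. Almost every $\theta$ works for all admissible $\varphi$ at once \cite{CC}. See \cite{FK,Si} for further criteria and \cite{KN} for matrices. These results depend on continued fractions or on lattices.

The lattice structure is lost if the rotation is observed only at sparse times such as $a_n=n^d$. For each $\psi$ with divergent sum and each increasing integer sequence, \eqref{io} holds for Lebesgue almost every pair $(\theta,s)$, by pairwise independence. The problem is to say more about the exceptional $\theta$. Three kinds of results are known.
\begin{itemize}
\item For $n^d$ with $d\ge2$, Kurzweil's conclusion follows from Poissonian pair correlation \cite{BC,RS}. This holds outside a set of dimension at most $(d+2)/(d+3)$ \cite{ALL}, a bound which tends to $1$ with the degree.
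\item Kristensen and Persson \cite{KP} and Hauke and Ram\'irez \cite{HR} treat $\theta$ typical for a measure with polynomial Fourier decay. They take $\psi(n)=n^{-\tau}$ with $\tau<1$, and $(a_n)$ must be sparse enough in terms of the decay.
\item Hauke \cite{Ha} treats $\theta$ of bounded type along the primes and some denser sets.
\end{itemize}

In this paper we assume only that $(a_n)$ is regularly spaced. We show that the $\theta$ for which \eqref{liminf} fails for some admissible $\varphi$ form a set of dimension at most $1/2$. This is the exact dimension for $a_n=n$, so in this sense no such sequence behaves worse than the full orbit. The same set is null for fractal measures of arbitrarily small dimension, with no assumption of Fourier decay.

The main tool is a version, for arbitrary separated subsets of the plane, of the non-divergence estimates for lattices in \cite{KM,KLW}. It is related to the projection theorem for uniformly perfect measures of directions due to Cohen, Shmerkin, Wang and Zakharov \cite{CSWZ}, and its proof uses limiting branching functions as in \cite{CPZ}. For our purpose the estimate must lose only a constant factor, and it must allow measures which do not branch at almost half of the scales.

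The results are stated in Section~\ref{sec2}. In Section~\ref{sec3} we derive the approximation theorems from the non-divergence estimate, which is proved in Section~\ref{sec4}.

\section{Main Theorems}\label{sec2}

We call an increasing sequence of positive reals $(a_n)$ \emph{regular} if there is $\rho>0$ such that, for all large $N$, we have $a_N\ge N$ and the set $\{a_1,\dots,a_N\}$ contains at least $\rho N$ points at mutual distances at least $\rho a_N/N$. Examples are $n^c$ with $c\ge1$, increasing integer polynomials, sets of integers of positive lower density, the primes (by Brun's sieve), and increasing integer polynomials evaluated at the primes.

A probability measure $\mu$ on $\mathbb R$ is \emph{decaying} if there are $C,\alpha>0$ with
$$\mu(B(x,\varepsilon r))\le C\varepsilon^\alpha\mu(B(x,r))\qquad(x\in\mathbb R,\ 0<\varepsilon,r\le1).$$
Every Ahlfors regular measure of positive dimension is decaying. This includes the natural measures on the middle-third Cantor set and on the numbers with partial quotients $1$ and $2$.

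\begin{theorem}\label{main}
Let $(a_n)$ be regular, and let $\mathcal E$ be the set of $\theta$ for which \eqref{liminf} fails for some admissible $\varphi$.

(i) The Hausdorff dimension of $\mathcal E$ is at most $1/2$.

(ii) We have $\mu(\mathcal E)=0$ for every decaying measure $\mu$.

(iii) If the $a_n$ are integers and $a_n\le n(\log n)^{O(1)}$, then the dimension equals $1/2$.
\end{theorem}

For general monotone $\psi$ we have the following.

\begin{theorem}\label{kurz}
Let $(a_n)$ be regular, and let $\Psi$ be the class of positive non-increasing $\psi$ with $\sum\psi(n)=\infty$.

(i) If $\psi\in\Psi$ and $\mu$ is decaying, then for $\mu$-almost every $\theta$, \eqref{io} holds for almost every $s$.

(ii) The set of $\theta$ such that, for all $\psi\in\Psi$, \eqref{io} holds for almost every $s$ has Hausdorff dimension $1$.
\end{theorem}

\begin{remark}\label{rem}
(i) For $\varphi=1$ the exceptional set even has packing dimension at most $1/2$. For $\theta$ outside it, the mass transference principle \cite{BV} shows that the set of $s$ satisfying \eqref{io} with $\psi(n)=n^{-\tau}$ has dimension $1/\tau$ for all $\tau\ge1$.

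(ii) Hauke \cite{Ha} asks whether the set in Theorem~\ref{kurz}(ii) can be empty, and how small its dimension can be. The theorem answers this for regular sequences.

(iii) Some spacing condition is needed in Theorem~\ref{main}, as $a_n=3^n$ and the Cantor measure show. We do not claim that $1/2$ is sharp for $n^d$ with $d\ge2$, and the method says nothing about a prescribed $\theta$.
\end{remark}

To state the non-divergence estimate, fix an integer $K\ge4$. An interval of \emph{level} $z\in\mathbb Z$ is one of the form $[iK^z,(i+1)K^z)$. Let $S\subset\{1,\dots,\ell\}$. A \emph{tree} with $\ell$ levels starts from one interval of level $\ell$, its root. Each node of level $z\ge1$ contains one node of level $z-1$ if $z\notin S$, and two non-adjacent ones if $z\in S$. A \emph{tree measure} $\nu$ is the uniform probability measure on a set consisting of one point from each node of level $0$. Put
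$$\sigma(z)=\#(S\cap[1,z]),\qquad V(z)=2\sigma(z)-z$$
for integers $z\ge0$, and interpolate linearly. Let $\nu_I$ be $\nu$ conditioned on a node $I$ of level $z'$. Then
\begin{equation}\label{frost}
\nu_I(J)\le4\cdot2^{\sigma(z)-\sigma(z')}\quad\text{for every interval $J$ of length } K^z,\ z\ge0.
\end{equation}

For $p=(x,y)$ write $p_t=(x,y+tx)$. Given a finite set $P\subset\mathbb R^2$ and $p\in P$, let
$$n_t(p;b,c)=\#\{(x',y')\in P:\ |x-x'|<K^{-b},\ |y-y'+t(x-x')|<K^c\}.$$
The symbols $\mathbb P$ and $\mathbb E$ refer to an independent pair $(t,p)$, where $t$ has law $\nu$ and $p$ is uniform in $P$. We use the maximum norm in the plane.

\begin{theorem}\label{nondiv}
Given $K$, $0<\eta\le1$ and $z_0$, there are $C,\kappa>0$ with the following property. Let $\nu$ be a tree measure with $\ell$ levels such that
\begin{equation}\label{half}
V(z)\ge\eta z\quad\text{for all integers } z_0\le z\le\ell.
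\end{equation}
Suppose that, for some $t_0$ in the root, $n_{t_0}(p;\ell/2,\ell/2)=1$ for all $p\in P$. Then for all $r>0$,
$$\mathbb P\big(|p_t-p'_t|<r\text{ for some } p'\in P\setminus\{p\}\big)\le Cr^\kappa.$$
\end{theorem}

In other words, start with any $1$-separated set and apply a random shear of size at most $1$, followed by $\operatorname{diag}(K^{-\ell/2},K^{\ell/2})$. Then most points remain isolated, uniformly in $\ell$.

\section{Conditions for the Kurzweil type approximations}\label{sec3}

Let $(a_n)$ be regular. The definition gives $a_{\lceil(1-\rho/2)N\rceil}\gg a_N$, and hence $a_{2N}\ll a_N$. For large $j$ put $N=K^j$ and $d_j=\lfloor\log_K(Na_N)\rfloor$. Then
$$d_j\ge2j,\qquad 1\le d_{j+1}-d_j\le C_1$$
for some constant $C_1$. After decreasing $\rho$, we can fix $A_j\subset\{a_1,\dots,a_N\}$ with $\#A_j\ge\rho N$ and mutual distances at least $a_N/N$.

Call $a\in A_j$ \emph{$r$-isolated} if no other $a'\in A_j$ satisfies both $|a-a'|<ra_N$ and $\|(a-a')\theta\|<r/N$. Let $\pi_j(\theta,r)$ be the proportion of elements which are not $r$-isolated, and set
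$$T_{j,k}(\theta)=\frac1{\#A_j}\sum_{a\in A_j}e^{2\pi ika\theta},\qquad
H_j(\theta)=\sum_{m\ge1}\pi_j(\theta,2^{-m})+j\sum_{k\ge1}2^{-k}|T_{j,k}(\theta)|^2.$$
Our sufficient condition is a variant of those in \cite{BC}.

\begin{lemma}\label{bc}
Let $\psi>0$ be non-increasing, let $B>0$, and put $\mathcal J=\{j:H_j(\theta)\le B\}$. If $\sum_{j\in\mathcal J}K^j\psi(K^j)=\infty$, then \eqref{io} holds for almost every $s$.
\end{lemma}

\begin{proof}
Otherwise, for some $n_0$, the closed set
$$E=\{s\in\mathbb R/\mathbb Z:\ \|a_n\theta-s\|\ge\psi(n)\text{ for all } n\ge n_0\}$$
has measure $4\varepsilon>0$. Choose $r$ with $\pi_j(\theta,r)\le\varepsilon$ for all $j\in\mathcal J$. Divide the circle into $N$ equal half-open arcs. Each contains $a\theta$ for at most $L=\lceil1/r\rceil^2$ of the $r$-isolated $a$. Choose a finite union of open arcs $U\supset E$ with $|U\setminus E|<\varepsilon\rho/(2L)$.

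By Weyl's criterion the points $a\theta$, $a\in A_j$, become equidistributed along $\mathcal J$. So for large $j\in\mathcal J$, at least $2\varepsilon\#A_j$ of the $r$-isolated $a_n$ have $n\ge n_0$ and $a_n\theta\in U$. At most $\varepsilon\rho N/L$ arcs meet $U$ but not $E$. Hence at least $\varepsilon\rho N/L$ arcs meet $E$ and contain some $a_n\theta$ with $n_0\le n\le N$. Each of these arcs contains an endpoint of a component of the complement of $E$ of length at least $\psi(N)$.

Let $\lambda_1\ge\lambda_2\ge\cdots$ be the lengths of the components and put $c=\varepsilon\rho/(2L)$. We obtain $\sum_{cN/2<i\le cN}\lambda_i\gg N\psi(N)$. Summing over $\mathcal J$ contradicts $\sum\lambda_i\le1$.
\end{proof}

\begin{lemma}\label{mean}
Suppose that the law of $t=K^{d_j}\theta$ is a tree measure with $2j$ levels satisfying \eqref{half}. Then the mean of $H_j(\theta)$ is at most $B=B(K,\eta,z_0,\rho)$.
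\end{lemma}

\begin{proof}
For a large integer $R$ let
\begin{equation}\label{Pj}
P_j=\{(NaK^{-d_j},\,Nm):\ a\in A_j,\ 1\le m\le R\}.
\end{equation}
The first coordinates lie in $(0,K)$, and distinct ones differ by at least $1/N$. Thus $n_t(p;j,j)=1$ for all $t$ and $p$. If $R$ is large enough, each $a$ which is not $r$-isolated gives at least $R/2$ points $p_t$ with a neighbour within $Kr$. By Theorem~\ref{nondiv}, the mean of $\pi_j(\theta,r)$ is $O(r^\kappa)$.

As a function of $t$, the sum $T=T_{j,k}$ has $N^{-2}$-separated frequencies of size $O(k/N)$. The root has length $N^2$, so the mean value theorem for exponential sums gives $\int|T|^2dt\ll N$ and $\int|T'|^2dt\ll k^2/N$ over the root. Dividing the root into intervals $J$ of length $N$, we get
$$\sum_J\sup_J|T|^2\le\frac1N\int|T|^2dt+2\int|TT'|\,dt\ll k.$$
By \eqref{frost} and \eqref{half}, $\nu(J)\ll2^{-\eta j}$. Therefore
\begin{equation}\label{weyl}
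\int|T_{j,k}|^2d\nu\ll k2^{-\eta j},
\end{equation}
and the lemma follows.
\end{proof}

\begin{lemma}\label{prune}
Let $E$ be a non-empty subset of an interval of level $0$, and let $n\ge1$.

(i) There is a tree measure with $n$ levels, carried by $K^nE$, such that $E$ is covered by $4^nK^{\sigma(n)}$ intervals of length $K^{-n}$.

(ii) If $\mu$ is decaying and $\mu(E)>0$, there is such a tree measure with
$$\mu(E)\le3C_\mu^zK^{-\alpha(z-\sigma(z))}\qquad(z=1,\dots,n),$$
where $C_\mu$ does not depend on $K$.
\end{lemma}

\begin{proof}
The leaves are the intervals $J$ of level $-n$ meeting $E$. Give them weight $1$ in case (i) and weight $\mu(3J)$ in case (ii). For $z=1,\dots,n$ in turn, divide the intervals of level $z-n$ containing surviving leaves into those with at least three surviving children and the others. Keep the class whose leaves have the larger total weight, and put $z\in S$ if it is the first class. After step $z$, at least a proportion $2^{-z}$ of the weight survives. At the end we can select a tree with branching set $S$, since two of any three children are non-adjacent.

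At most $2^nK^{\sigma(n)}$ leaves survive, which gives (i). For (ii), the children $J$ of an interval $I$ satisfy $\sum_J\mu(3J)\le3\mu(3I)$ and $\mu(3J)\le C'K^{-\alpha}\mu(3I)$. So an interval $I$ kept at step $z$ carries weight at most $3^{\sigma(z)}(2C'K^{-\alpha})^{z-\sigma(z)}\mu(3I)$. Now sum over $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We work in one interval of level $0$. Fix $0<\eta<1/4$, and put $c=\eta/(3C_1)$ and $B=B(K,\eta/2,2C_1/\eta,\rho)$. Let $E_n$ be the set of $\theta$ with $H_j(\theta)\le2B$ for fewer than $cn$ indices $j\le n$. We claim that, for large $n$, every tree measure with $n$ levels carried by $K^nE_n$ has $\sigma(n)<(1/2+\eta)n$.

Suppose instead that $V(n)\ge2\eta n$. We argue as in Pliss's lemma. For each integer $0\le v<\eta n$, take the last integer $z\le n$ with $V(z)-\eta z\le v$. These levels are distinct, and they satisfy $V(z+u)-V(z)\ge\eta u$ for $0\le u\le n-z$. For all but a bounded number of them there is $j$ such that $z_j=n-d_j$ lies in $[z,z+C_1)$. We obtain at least $2cn$ indices $j$ with
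$$V(z_j+u)-V(z_j)\ge\eta u-C_1\qquad(0\le u\le d_j).$$
For these $j$, the law of $K^{d_j}\theta$ is an average of tree measures to which Lemma~\ref{mean} applies, so $H_j$ has mean at most $B$. Hence some $\theta\in E_n$ has $H_j(\theta)\le2B$ for at least half of these $j$. This contradiction proves the claim.

By Lemma~\ref{prune}, $E_n$ is covered by $4^nK^{(1/2+\eta)n}$ intervals of length $K^{-n}$, and $\mu(E_n)\le3C_\mu^nK^{-\alpha n/4}$. So $\limsup E_n$ has dimension at most $1/2+\eta+\log_K4$, and it is $\mu$-null if $K$ is large.

If $\theta\notin\limsup E_n$, then $\mathcal J=\{j:H_j(\theta)\le2B\}$ has positive lower density. For admissible $\varphi$ the sequence $1/\varphi(K^j)$ is non-increasing with divergent sum, so its sum over $\mathcal J$ diverges by partial summation. Lemma~\ref{bc}, applied to $\psi(n)=\varepsilon/(n\varphi(n))$ with $\varepsilon\to0$, gives \eqref{liminf}. Letting $K\to\infty$ and $\eta\to0$ proves (i) and (ii). For $\varphi=1$ it is enough that $\mathcal J$ is infinite. The exceptional set then lies in $\liminf E_n$, which gives the packing bound in Remark~\ref{rem}.

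(iii) The set of $\theta$ whose $k$-th partial quotient lies in $[4^k,2\cdot4^k)$ for all $k$ has dimension $1/2$ \cite[Lemma 3.2]{FLWW}. Take such a $\theta$. Its convergents have denominators $q_k$ with $\log q_k\gg k^2$. Let $N$ be a power of $2$ in $[q_k,q_{k+1})$. The points $a_n\theta$, $n<2N$, lie within $a_{2N}/(q_kq_{k+1})$ of the multiples of $1/q_k$. So the union of the arcs $B(a_n\theta,1/(n\log n))$, $N\le n<2N$, has measure
$$\ll\min\Big(\frac1{\log N},\ \frac{q_k}N+\frac{N(\log N)^{O(1)}}{q_{k+1}}\Big).$$
The sum over all large $N$ is $\ll\sum_k\log\log q_k/\log q_k<\infty$. By the Borel--Cantelli lemma, \eqref{liminf} fails for $\varphi(n)=\log(n+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kurz}(i)]
We again work in one interval of level $0$. Take $K$ with $K^{\alpha/8}\ge C_\mu$, and let $\varepsilon>0$. If $\mu(E)>\varepsilon$, the tree in Lemma~\ref{prune}(ii) has $V(z)\ge z/2$ for $z\ge z_0(\varepsilon)$. Taking $n=d_j$ and $E=\{H_j>B\}$, we see from Lemma~\ref{mean} that there is $B$ with $\mu\{H_j>B\}\le\varepsilon$ for all large $j$.

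Since $\sum K^j\psi(K^j)=\infty$, the function $\sum_jK^j\psi(K^j)1_{\{H_j\le B\}}$ has infinite integral over every set of measure greater than $2\varepsilon$. It is therefore infinite outside a set of measure at most $2\varepsilon$. Apply Lemma~\ref{bc} and let $\varepsilon\to0$.
\end{proof}

Theorem~\ref{kurz}(ii) is proved at the end of the next section.

\section{Proof of the non-divergence theorem}\label{sec4}

We first prove an estimate with a loss $K^{\varepsilon\ell}$ (Proposition~\ref{coarse}). We then remove the loss by applying it along a geometrically decreasing sequence of levels. Implied constants may depend on $K$.

The first lemma is a flattening estimate, of the kind proved for uniformly perfect measures in \cite{RoS}.

\begin{lemma}\label{flat}
For $0<\delta<1$ there is $\epsilon>0$ such that the following holds for all large $m$. Let $\nu$ be a tree measure with $\ell\ge m$ levels, rescaled so that its root is $[0,1)$. Let $0\le i\le m$ and $k=\sigma(\ell)-\sigma(\ell-i)$. Then the set $\{|\xi|\le K^i:|\hat\nu(\xi)|\ge K^{-\epsilon m}\}$ is covered by $K^{i-k+\delta m}$ unit intervals.
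\end{lemma}

\begin{proof}
Let $L$ be a large integer and $q=K^{2L}$. We may assume $k>0$. Choose $i_1<\dots<i_r<i$, with gaps at least $L$ and $r\ge k/L$, such that the nodes of length $K^{-i_n}$ branch. Let $Y$ be the sum of $q$ independent samples of $\nu$, and fix $y\in\mathbb R$. Let $Z_n$ be the conditional mean of $Y-y$ given the nodes of length $K^{-i_n}$ containing the samples. Put $Z_{r+1}=Y-y$ and $R_n=\sqrt qK^{-i_n}$.

Given those nodes, $Z_{n+1}-Z_n$ is a sum of $q$ independent centred variables. Each ranges in an interval of length $K^{-i_n}$ and has variance $\gg K^{-2i_n}$. By the Berry--Esseen theorem, the sum falls in a given interval of length $K^{-i_n}$ with probability at most $C/\sqrt q$. By Hoeffding's lemma, $X_n=|Z_{n+1}-Z_n|/R_n$ has conditional exponential moment at most $3$. So $\sum X_n\le r\log q$ outside an event of probability $(3/q)^r$.

If also $|Y-y|\le K^{-i}$, then $\sum_{n\le r}|Z_n|/R_n\le r+2\sum X_n\ll r\log q$. The vector $(\lfloor Z_n/R_n\rfloor)_{n\le r}$ then takes at most $(C\log q)^r$ values. Each value has probability at most $(C/\sqrt q)^{r-1}$, because $R_{n+1}\le K^{-i_n}$. For $L$ large, the event $|Y-y|\le K^{-i}$ thus has probability $\ll_qK^{-(1-\delta/2)k}$. By Plancherel's theorem,
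$$\int_{|\xi|\le2K^i}|\hat\nu(\xi)|^{2q}d\xi\ll_qK^{i-k+\delta m/2}.$$
Since $\hat\nu$ is $2\pi$-Lipschitz, the lemma follows with $\epsilon=\delta/(8q+4)$.
\end{proof}

\begin{proposition}\label{coarse}
For $\varepsilon>0$ there is $\kappa_1>0$ such that the following holds for all large $\ell$. Let $\nu$ be a tree measure with $\ell$ levels, let $0\le\ell'\le\ell$ and $h\ge0$, and put $W(z)=V(z)-V(\ell')$. Suppose that $W\ge0$ on $[\ell',\ell]$ and $W(\ell)\ge4h$. Suppose also that, for some $t_0$ in the root and all $p\in P$,
\begin{equation}\label{start}
n_{t_0}(p;\tfrac\ell2+h,\tfrac\ell2-h)=1,\qquad n_{t_0}(p;\tfrac\ell2-h,\tfrac\ell2+h)\le\ell K^{2h}.
\end{equation}
If $b,c\ge0$, $\ell'\le b+c\le\ell$ and $|c-b|\ge W(b+c)$, then
$$\mathbb P\big(n_t(p;b,c+1)>K^{(c-b)_++\varepsilon\ell}\big)\le K^{-\kappa_1\ell}.$$
\end{proposition}

\begin{proof}
Suppose not. Then there are examples with $\ell\to\infty$ in which this event $\Omega$ has probability $K^{-o(\ell)}$. Along a subsequence, $(b,c,h)/\ell\to(b_0,c_0,h_0)$, and $\sigma(\ell z)/\ell$ and $W(\ell z)/\ell$ converge uniformly to Lipschitz functions $\bar\sigma$ and $\bar W$.

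\emph{Step 1: a limit function.} By \eqref{start}, the functions $\ell^{-1}\log_Kn_t(p;b\ell,c\ell)$ of $(b,c)$ are locally uniformly bounded. By pigeonholing and a diagonal argument, we can shrink $\Omega$, keeping its probability $K^{-o(\ell)}$, so that at each rational point they converge uniformly on $\Omega$ to a number $F(b,c)$.

For $b\le b'$ and $c'\le c$, writing $n(b,c)=n_t(p;b,c)$, we have
$$\mathbb E\,\frac{n(b,c)}{n(b',c')}\ll K^{b'-b+c-c'},\qquad
\mathbb E\,\frac{n(b',c)\,n(b,c')}{n(b-1,c+1)\,n(b',c')}\le4.$$
Indeed, the sum of $1/n_t(p;b',c')$ over the $p_t$ in a half-open $K^{-b'}\times K^{c'}$ rectangle is at most $1$, which gives the first bound. For the second, expand the numerator as a sum over pairs $p_1,p_2$. Such a pair confines $p_t$ to four of these rectangles. Moreover $p_2$ lies in the doubled $(b,c)$-box about $p_1$, which is contained in the $(b-1,c+1)$-box about $p$. Now sum over $p$, $p_2$ and $p_1$ in this order.

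By Markov's inequality, $F$ is $1$-Lipschitz in each variable. It is non-increasing in $b$ and non-decreasing in $c$. So it extends to $\mathbb R^2$, and by monotonicity the convergence is locally uniform. The second bound gives
\begin{equation}\label{sub}
F(b',c)+F(b,c')\le F(b,c)+F(b',c')\qquad(b\le b',\ c'\le c).
\end{equation}
Changing $t$ by at most $K^{b+c}$ moves a $(b,c)$-box within the $(b,c+1)$-box. Hence \eqref{start} gives
\begin{equation}\label{top}
F(\tfrac12+h_0,\tfrac12-h_0)=0,\qquad F(\tfrac12-h_0,\tfrac12+h_0)\le2h_0.
\end{equation}

\emph{Step 2: a constraint on the derivatives.} Let $0<b+c<1$. Suppose that $F$ is differentiable at $(b,c)$ with gradient $(-\beta,\gamma)$, and that $\omega=\bar\sigma'(b+c)$ exists. We claim that
\begin{equation}\label{dich}
\beta>0\text{ and }\gamma<1\quad\Longrightarrow\quad\omega\le\min(\gamma,1-\beta).
\end{equation}

Take a small $\Delta>0$ and put $M=K^{\lfloor\Delta\ell\rfloor}$ and $n_0=K^{\ell F(b,c)}$. Write $A\lesssim A'$ for $A\le M^{o(1)}A'$, where first $\ell\to\infty$ and then $\Delta\to0$. Let $z=\lfloor(b+c)\ell\rfloor$ and tile the plane by rectangles $Q$ of size $K^{-b\ell}\times K^{z-b\ell}$. The dilates $9Q$ have bounded overlap. So there are a tile $Q$ and a node $I$ of level $z$, with left endpoint $t_I$, such that
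$$\int\#\{p:p_{t_I}\in Q,\ (t,p)\in\Omega\}\,d\nu_I(t)\gtrsim\#\{p:p_{t_I}\in9Q\}>0.$$
Replace $p$ by $p_{t_I}$ and rescale so that $I=[0,1)$ and $Q=[0,1)^2$. By differentiability, for $(t,p)\in\Omega$ with $t\in I$ and for $r,r'\in[1/M,10]$,
\begin{equation}\label{counts}
\#\{p':|x-x'|<r,\ |y-y'+t(x-x')|<r'\}=M^{o(1)}r^\beta(r')^\gamma n_0.
\end{equation}
In particular $9Q$ contains $M^{o(1)}n_0$ points.

Let $P'$ be the set of $p\in Q$ with $(t,p)\in\Omega$ for some $t\in I$. Round their coordinates down to $M^{-1}\mathbb Z$, and let $X$ be the set of first coordinates. For $x\in X$, let $m_x$ give mass $1/n_0$ to the second coordinate of each point in column $x$. By \eqref{counts},
$$\|m_x\|_1\lesssim M^{-\beta},\qquad\|m_x\|_\infty\lesssim M^{-\beta-\gamma},\qquad\#(X\cap J)\lesssim(M|J|)^\beta$$
for intervals with $|J|\ge1/M$. The last bound follows by packing disjoint boxes with $(r,r')=(1/M,1)$. Similarly, for each $t$, the values $y+tx$ with $p\in Q$ and $(t,p)\in\Omega$ are covered by $\lesssim M^\gamma$ intervals of length $1/M$. By the Cauchy--Schwarz inequality, on average over $t$ there are $\gtrsim M^{-\gamma}n_0^2$ pairs in $P'$ whose values differ by at most $3/M$ after rounding.

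Majorize this condition by a Fej\'er kernel and use $2|\hat m_x\hat m_{x'}|\le|\hat m_x|^2+|\hat m_{x'}|^2$. We get
\begin{equation}\label{energy}
M^{-\gamma}\lesssim\frac1M\int_{-M}^M\sum_{x,x'\in X}|\hat m_x(\xi)|^2\,|\hat\nu_I(\xi(x-x'))|\,d\xi.
\end{equation}
The integrand is $\lesssim1$. By Parseval's identity, $M^{-1}\int_{-M}^M\sum_x|\hat m_x|^2\lesssim M^{-\beta-\gamma}$, so the right side is $\lesssim M^{-\gamma}$. We show that if \eqref{dich} fails, this bound improves by a fixed power of $M$.

Take a small $\delta>0$, take $\epsilon$ from Lemma~\ref{flat}, and let $\Sigma=\{|\hat\nu_I|\ge M^{-\epsilon}\}$. The terms with $\xi(x-x')\notin\Sigma$ contribute $\lesssim M^{-\gamma-\epsilon}$, and we discard them. For $1\le R\le M$, the set $\Sigma\cap[-R,R]$ is covered by $\lesssim R^{1-\omega}M^\delta$ unit intervals.

Suppose that $\omega>\gamma$. The pairs with $|x-x'|<M^{-\delta}$ contribute $\lesssim M^{-\gamma-\beta\delta}$. For any other pair, $\xi$ is confined to a set of measure $\lesssim M^{1-\omega+2\delta}$. These pairs therefore contribute $\lesssim M^{2\delta-\omega}$.

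Suppose that $\omega>1-\beta$. The range $|\xi|\le M^{(1-\gamma)/2}$ contributes $\lesssim M^{-(1+\gamma)/2}$. For any other $\xi$ and any $x$, the number of $x'$ with $\xi(x-x')\in\Sigma$ is
$$\lesssim|\xi|^{1-\omega}M^\delta(M/|\xi|)^\beta\le M^{\beta+\delta-(\omega+\beta-1)(1-\gamma)/2}.$$
For small $\delta$, both cases contradict \eqref{energy}. This proves \eqref{dich}.

\emph{Step 3: a maximum principle.} Put
$$G_1=F,\qquad G_2=F-c+b,\qquad G_3=\tfrac12\big(G_1+G_2-\bar W(b+c)-\varepsilon\big).$$
Let $\mathcal M(z)$ be the maximum of $\min(G_1,G_2,G_3)$ over $b,c\ge0$ with $b+c=z$. The definition of $\Omega$ gives $F(b_0,c_0)\ge(c_0-b_0)_++\varepsilon$, so $\mathcal M(b_0+c_0)\ge\varepsilon/2$. On the line $b+c=1$, \eqref{top} gives $F\le(c-b+2h_0)_+$ and $F\le\max(2h_0,c-b)$. Since $\bar W(1)\ge4h_0$, it follows that $\mathcal M(1)\le0$. As $\mathcal M$ is Lipschitz, we reach a contradiction once we show that
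\begin{equation}\label{mono}
\mathcal M(z+\Delta)\ge\mathcal M(z)-o(\Delta)\qquad(\Delta\downarrow0)
\end{equation}
whenever $b_0+c_0<z<1$ and $\omega=\bar\sigma'(z)$ exists.

Let $(b,c)$ attain $\mathcal M(z)$, and define $L_1,L_2\in[0,\Delta]$ by
$$L_1=F(b,c)-F(b+\Delta,c),\qquad L_2=\Delta+F(b,c)-F(b,c+\Delta).$$
Call $b\mapsto b+\Delta$ move $1$ and $c\mapsto c+\Delta$ move $2$. Move $i$ lowers $G_i$ by $L_i$, does not lower $G_{3-i}$, and changes $G_3$ by $(1-\omega)\Delta-L_i+o(\Delta)$. So \eqref{mono} holds if some $L_i=0$.

Suppose that both are positive. By Rademacher's and Fubini's theorems there is $b'\in(b,b+\Delta)$ such that $F(\cdot,c)$ has negative derivative at $b'$ and $F$ is differentiable at $(b',c')$ for almost every $c'$. By \eqref{sub}, $\beta>0$ at these points when $c'>c$. So $\gamma\ge\bar\sigma'(b'+c')$ for almost every $c'\in(c,c+\Delta)$, by \eqref{dich}. Integrating and using \eqref{sub} again,
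$$\Delta-L_2\ge F(b',c+\Delta)-F(b',c)\ge\omega\Delta-o(\Delta).$$
In the same way, $L_2>0$ gives $c'\in(c,c+\Delta)$ such that $\gamma<1$, and hence $\beta\le1-\bar\sigma'(b'+c')$, at $(b',c')$ for almost every $b'\in(b,b+\Delta)$. Thus
$$L_1\le F(b,c')-F(b+\Delta,c')\le(1-\omega)\Delta+o(\Delta).$$
So neither move lowers $G_3$ by more than $o(\Delta)$. Let $G_i$ be the larger of $G_1,G_2$. It exceeds $G_3$ by at least $\varepsilon/2$, so move $i$ gives \eqref{mono}.
\end{proof}

Now fix $\eta$ and write $z_\pm=(1/2\pm\eta/8)z$. Put
$$g_{b,c}(x,y)=K^{b-c}\exp(-\pi K^{2b}x^2-\pi K^{-2c}y^2),\qquad f_t^{b,c}=\sum_{p\in P}g_{b,c}(\cdot-p_t).$$
Let $R_t(z)$ be the least number of points whose deletion leaves a set on which $n_t(\cdot;z_+,z_-)=1$. Define the \emph{defect} at level $z$ by
$$D_t(z)=\frac1{\#P}\Big(R_t(z)+\int_{\mathbb R^2}\big(f_t^{z_-,z_+}-1-1/z\big)_+\Big).$$
It is small when most points are separated in small boxes and the density in large boxes is not much more than $1$.

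\begin{lemma}\label{step}
There are $C_2,\kappa_2>0$, depending only on $K$ and $\eta$, such that the following holds for all large $\ell$. Let $P$ be finite, and let $\nu$ be a tree measure with $\ell$ levels and $V(\ell)\ge\eta\ell$. Let $\ell'\le\ell$ be the largest integer with $V(\ell')\le\eta\ell/2$. Then $\eta\ell/3\le\ell'\le(1-\eta/2)\ell$ and
$$\int D_t(\ell')\,d\nu\le C_2\int D_t(\ell)\,d\nu+K^{-\kappa_2\ell}.$$
\end{lemma}

\begin{proof}
The bounds on $\ell'$ hold because $V$ is $1$-Lipschitz. Put $h=\eta\ell/8$ and $h'=\eta\ell'/8$. The function $W=V-V(\ell')$ is as in Proposition~\ref{coarse}. We use that proposition with $\varepsilon=\varepsilon(K,\eta)$ so small that $K^{\varepsilon\ell}\le2^{h'/4}$.

Choose $t_0$ for which $D_{t_0}(\ell)$ is at most its mean. Delete $R_{t_0}(\ell)$ points to get the first condition in \eqref{start}. Tile the plane by $K^{-\ell_-}\times K^{\ell_+}$ rectangles. A tile containing $n>4e^{2\pi}K^{2h}$ points $p_{t_0}$ contributes at least $e^{-2\pi}n/2$ to the integral in $D_{t_0}(\ell)$. Deleting these points as well gives the second condition. In all we delete $O(D_{t_0}(\ell)\#P)$ points. Adding a point increases $\#P\cdot D_t(z)$ by an amount between $0$ and $2$. So we may assume that $P$ satisfies \eqref{start}.

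For $u\in[\ell'_+,\ell_++1]$ choose $z\in[\ell',\ell]$ with $\sigma(z)=u+V(\ell')/2$. This is possible since $W(\ell)\ge4h$. Put $v=z-u$. Then
$$W(z)=u-v,\qquad\sigma(u+\ell'_-)\le\sigma(\ell')+u+\ell'_--\ell'=\sigma(z)-h'.$$
In particular $v\ge\ell'_-$, and Proposition~\ref{coarse} applies to $(b,c)=(u,v)$ and to $(b,c)=(v,u)$. By \eqref{frost}, for every node $I$ of level $\lfloor z\rfloor$,
\begin{equation}\label{gain}
\nu_I(J)\ll2^{-h'}\quad\text{for intervals $J$ of length } K^{u+\ell'_-}.
\end{equation}

\emph{Separation.} Suppose that $p'\ne p$ is counted by $n_t(p;\ell'_+,\ell'_-)$. By \eqref{start}, $|x-x'|\ge K^{-\ell_+-1}$. So $K^{-u-1}\le|x-x'|<K^{-u}$ for one of $O(\ell)$ values $u\in\ell'_++\mathbb Z$ in the range above. Fix $u$, $I$ and $p$. Any $p'$ which occurs for some $t\in I$ is counted by $n_{t'}(p;u,v+1)$ for every $t'\in I$. By \eqref{gain}, it occurs with $\nu_I$-probability $O(2^{-h'})$. Hence
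$$\frac1{\#P}\int R_t(\ell')\,d\nu\ll\ell\big(K^{-\kappa_1\ell}+K^{\varepsilon\ell}2^{-h'}\big).$$

\emph{Density.} Put $b=\ell'_-$ and take $c\in\ell'_++\mathbb Z$ with $\ell_+\le c<\ell_++1$. Then $f_t^{b,c}$ is the convolution of $f_t^{\ell_-,\ell_+}$ with a probability measure, so
$$\int(f_t^{b,c}-1-1/\ell)_+\le\#P\cdot D_t(\ell).$$
The difference $f_t^{b,\ell'_+}-f_t^{b,c}$ is a sum of at most $\ell$ terms $e_t=f_t^{b,u}-f_t^{b,u+1}$. Since $1/\ell'-1/\ell\ge\ell^{-2}$, it suffices to show that the mean of $\int(e_t-\ell^{-3})_+$ is exponentially small relative to $\#P$.

In each node $I$ choose $t_1$ minimizing the number of $p$ with $n_{t_1}(p;v,u+1)>K^{u-v+\varepsilon\ell}$, and delete these points. On average this changes $e_t$ by at most $2K^{-\kappa_1\ell}\#P$ in $L^1$. Let $m$ be the counting measure of the remaining points $p_{t_1}$. Then $m*g_{v+1,u-1}\ll K^{\varepsilon\ell}$ everywhere, so $\|m*g_{v+1,u-1}\|_2^2\ll K^{\varepsilon\ell}\#P$.

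After this deletion, Plancherel's theorem gives $\int\|e_t\|_2^2\,d\nu_I=\iint|\hat m|^2w\,d\xi\,d\zeta$, where, with $\lambda=K^u\zeta$,
$$w(\xi,\zeta)=\big(e^{-\pi\lambda^2}-e^{-\pi K^2\lambda^2}\big)^2\int\exp\big(-2\pi K^{-2b}(\xi-(t-t_1)\zeta)^2\big)\,d\nu_I(t).$$
By \eqref{gain} the last integral is $\ll(1+1/|\lambda|)2^{-h'}$, so $w\ll2^{-h'}$. Since $b\le v$ and $|t-t_1|\le K^{u+v}$, we also have
$$w\le\exp\big(-\tfrac{2\pi}3(\lambda^2+K^{-2v}\xi^2)\big)\le(\hat g_{v+1,u-1})^4.$$
The geometric mean of these two bounds yields
$$\int\|e_t\|_2^2\,d\nu_I\ll2^{-h'/2}K^{\varepsilon\ell}\#P\le2^{-h'/4}\#P.$$
As $(e_t-\ell^{-3})_+\le\ell^3e_t^2$ and $h'\ge\eta^2\ell/24$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nondiv}]
Let $L\ge z_0$ be a large constant. The probability vanishes for $r\le K^{-\ell-1}$, so we may assume that $\ell>L$ and $K^{-\ell-1}<r\le K^{-L}$.

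By hypothesis $R_t(\ell)=0$. Moreover, the points $p_t$ are the centres of disjoint parallelograms of area $1$, width $O(K^{-\ell/2})$ and height $O(K^{\ell/2})$. Comparing the sum with an integral gives $f_t^{\ell_-,\ell_+}\le1+O(K^{-\eta\ell/8})$. Thus $D_t(\ell)=0$.

Apply Lemma~\ref{step} repeatedly, inside each node of the current level, until the level is at most $L$. We obtain levels $\ell=\ell_0>\ell_1>\cdots$ with ratios in $[\eta/3,1-\eta/2]$. Since $(C_2+1)K^{-\kappa_2\ell_i}\le K^{-\kappa_2\ell_{i+1}}$ for $\ell_i>L$, induction gives
$$\int D_t(\ell_i)\,d\nu\le K^{-\kappa_2\ell_i}.$$
Take the largest $\ell_i$ with $K^{-\ell_i}\ge r$. Then $\ell_i\gg\log(1/r)$. After deleting $R_t(\ell_i)$ points, the rest are $r$-separated, and each deleted point is within $r$ of at most four of them. So the probability in question is at most $5K^{-\kappa_2\ell_i}\le Cr^\kappa$.
\end{proof}

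\begin{proof}[Proof of Theorem~\ref{kurz}(ii)]
Consider an infinite tree of $K$-adic intervals with root $[0,1)$, in which every node has two non-adjacent children. Let $\nu$ be its natural measure. Nodes of length $K^{-n}$ have \emph{depth} $n$. We show that the limit set contains a $\theta$ with $\sup_jH_j(\theta)<\infty$. By Lemma~\ref{bc}, such a $\theta$ has the required property.

Take $\eta=1$ and a large constant $L$. For $j\ge L$ we use the set $P_j$ of \eqref{Pj}, the parameter $t=K^{d_j}\theta$, and the levels $\ell_0=2j$, $\ell_{i+1}=\lfloor\ell_i/2\rfloor$, continued as long as $\ell_i>L$. Call a node of depth $d_j-\ell_i$ \emph{bad} if the mean of $D_t(\ell_i)$ over it exceeds $K^{-\kappa_2\ell_i}$. This never happens for $i=0$. Also call a node of depth $d_j$ bad if the mean of $j\sum_k2^{-k}|T_{j,k}|^2$ over it exceeds $1$.

Give these conditions the lags $\ell_{i-1}-\ell_i$ and $2j$ respectively. At most three conditions have a given depth $n$ and lag $k$, and $k\ge L/2$. By Lemma~\ref{step}, \eqref{weyl} and Markov's inequality, each removes a proportion at most $e^{-ck}$ of any node of depth $n-k$ which is not bad. Here $c>0$ does not depend on $L$. Let $w_n$ be the mass of the nodes of depth $n$ contained in no bad node. Then
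$$w_n\ge w_{n-1}-3\sum_{L/2\le k\le n}e^{-ck}w_{n-k}.$$
As in \cite{PS}, induction gives $w_n\ge e^{-c/2}w_{n-1}>0$ if $L$ is large. So some infinite branch has no bad node. Let $\theta$ be its limit.

Each node of depth $d_j-\ell_i$ on this branch contains a parameter $t'$ with $D_{t'}(\ell_i)\le K^{-\kappa_2\ell_i}$. Points within $K^{-\ell_i}$ of each other at $t=K^{d_j}\theta$ are counted by $n_{t'}(\cdot;(\ell_i)_+,(\ell_i)_-)$. As in the previous proof, $\pi_j(\theta,r)\ll r^\kappa$ uniformly in $j$. Also $T_{j,k}$ varies by $O(kK^{-j})$ on a node of depth $d_j$. Hence $H_j(\theta)$ is bounded.

Finally, let $K$ be even and choose the tree at random, giving each node a uniformly chosen pair of children $\{i,i+K/2\}$. A $K$-adic interval $I$ is then a node with probability $|I|^{1-\log_K2}$. So any set of dimension less than $1-\log_K2$ misses the limit set of some tree. Our set meets all of them, and letting $K\to\infty$ completes the proof.
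\end{proof}

\begin{thebibliography}{99}

\bibitem{ALL} C. Aistleitner, G. Larcher and M. Lewko, \emph{Additive energy and the Hausdorff dimension of the exceptional set in metric pair correlation problems}, Israel J. Math. 222 (2017).

\bibitem{BV} V. Beresnevich and S. Velani, \emph{A mass transference principle and the Duffin--Schaeffer conjecture for Hausdorff measures}, Ann. of Math. 164 (2006).

\bibitem{BC} M. Boshernitzan and J. Chaika, \emph{Borel--Cantelli sequences}, J. Anal. Math. 117 (2012).

\bibitem{CC} J. Chaika and D. Constantine, \emph{Quantitative shrinking target properties for rotations and interval exchanges}, Israel J. Math. 230 (2019).

\bibitem{CPZ} A. Cohen, C. Pohoata and D. Zakharov, \emph{Lower bounds for incidences}, arXiv:2409.07658.

\bibitem{CSWZ} A. Cohen, P. Shmerkin, H. Wang and D. Zakharov, \emph{Spread-out Furstenberg sets II: general configurations and fractal restricted projections}, arXiv:2610.13682.

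\bibitem{FLWW} A.-H. Fan, L. Liao, B.-W. Wang and J. Wu, \emph{On Khintchine exponents and Lyapunov exponents of continued fractions}, Ergodic Theory Dynam. Systems 29 (2009).

\bibitem{FK} M. Fuchs and D. H. Kim, \emph{On Kurzweil's 0--1 law in inhomogeneous Diophantine approximation}, Acta Arith. 173 (2016).

\bibitem{Ha} M. Hauke, \emph{The prime times of twisted Diophantine approximation}, arXiv:2603.25291.

\bibitem{HR} M. Hauke and F. A. Ram\'irez, \emph{Twisted approximation with restricted denominators}, arXiv:2508.01433.

\bibitem{K1} D. H. Kim, \emph{The shrinking target property of irrational rotations}, Nonlinearity 20 (2007).

\bibitem{K2} D. H. Kim, \emph{On the refined shrinking target property of rotations}, arXiv preprint, 2012.

\bibitem{KN} T. Kim and V. Neckrasov, \emph{Twisted Diophantine approximation I: asymptotic theory}, arXiv:2609.36411.

\bibitem{KLW} D. Kleinbock, E. Lindenstrauss and B. Weiss, \emph{On fractal measures and Diophantine approximation}, Selecta Math. 10 (2004).

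\bibitem{KM} D. Kleinbock and G. Margulis, \emph{Flows on homogeneous spaces and Diophantine approximation on manifolds}, Ann. of Math. 148 (1998).

\bibitem{KP} S. Kristensen and T. Persson, \emph{On the distribution of sequences of the form $(q_ny)$}, Math. Scand. (2025).

\bibitem{Ku} J. Kurzweil, \emph{On the metric theory of inhomogeneous Diophantine approximations}, Studia Math. 15 (1955).

\bibitem{PS} Y. Peres and W. Schlag, \emph{Two Erd\H os problems on lacunary sequences: chromatic number and Diophantine approximation}, Bull. Lond. Math. Soc. 42 (2010).

\bibitem{RoS} E. Rossi and P. Shmerkin, \emph{On measures that improve $L^q$ dimension under convolution}, Rev. Mat. Iberoam. 36 (2020).

\bibitem{RS} Z. Rudnick and P. Sarnak, \emph{The pair correlation function of fractional parts of polynomials}, Comm. Math. Phys. 194 (1998).

\bibitem{Si} D. Simmons, \emph{An analogue of a theorem of Kurzweil}, Nonlinearity 28 (2015).

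\end{thebibliography}

\end{document}
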